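\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Simply connected surfaces with constant Hodge structure]{Simply connected surfaces with quasi very ample canonical bundle and constant Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct nontrivial families of smooth simply connected surfaces, of arbitrarily large geometric genus, along which the Hodge structure is constant. The canonical bundle is ample and globally generated, and the canonical morphism is birational onto its image and is an immersion outside eight points. Thus the local Torelli theorem fails for simply connected surfaces with quasi very ample canonical bundle, see Theorem \ref{theorem: main}.
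\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a smooth complex projective surface. The local Torelli problem, which goes back to Griffiths \cite{Gri}, asks whether small deformations of $S$ are detected by the Hodge structure on $H^2(S,\ZZ)$. Its infinitesimal form asks whether the map
\begin{equation}\label{equation: differential}
H^1(S,T_S)\longrightarrow \Hom\big(H^0(S,K_S),H^1(S,\Omega_S^1)\big)
\end{equation}
is injective. The answer can be negative, and one looks for geometric conditions which make it positive, see \cite{CatTor}. The following examples single out two such conditions, one on the fundamental group and one on the canonical map.

\begin{examp}\label{example: 1}
Kynev \cite{Kyn} found a simply connected surface with $p_g=K^2=1$ for which \eqref{equation: differential} is not injective. Catanese \cite{Cat80} and Todorov \cite{Tod} studied the period map for these invariants, which has some fibers of positive dimension. Chakiris \cite{Cha} gave simply connected counterexamples to the Torelli theorem among elliptic surfaces. In none of these cases is the canonical image a surface.
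\end{examp}

\begin{examp}\label{example: 2}
Bauer and Catanese \cite{BC} call a line bundle \emph{quasi very ample} if its sections define a morphism which is birational onto its image and is a local embedding outside a finite set. They constructed components of the moduli space on which the canonical bundle is quasi very ample and the period map has fibers of positive dimension. Their surfaces are free quotients of products of curves, so the fundamental groups are infinite.
\end{examp}

\begin{examp}\label{example: 3}
Garra and Zucconi \cite{GZ} showed that \eqref{equation: differential} can fail to be injective even if $K_S$ is very ample. Their surfaces also have infinite fundamental group.
\end{examp}

So neither condition suffices alone, and the problem is whether they suffice together. We show that simple connectedness and quasi very ampleness together do not suffice. In our families the whole Hodge structure is constant, and $p_g$ is unbounded (Theorem \ref{theorem: main}). We know of no earlier counterexample in the literature which is simply connected and has a birational canonical map.

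The surfaces are explicit. Fix an integer $k\ge2$ and put $n=2k$. On the torus $\{yw=x^5\}\subset(\CC^\times)^3$ consider the three binomials
\begin{equation}\label{equation: f}
f_1=1-xy^n,\qquad f_2=1-xw^n,\qquad f_3=y-\lambda w,
\end{equation}
where $\lambda\ne0$ and $\lambda^n\ne1$. Our surface $S_\lambda$ is the minimal model of the field
\[
\CC(x,y)\big(\sqrt{f_2f_3},\sqrt{f_1f_3}\big).
\]
Its holomorphic $2$-forms come from three double covers of the torus, each of which involves only two of the curves $f_i=0$. For any two of the curves, the parameter $\lambda$ can be removed by a translation of the torus. For all three at once it cannot. Hence $S_\lambda$ moves while its periods do not. The exponents in \eqref{equation: f} are chosen to control the fundamental group and the canonical system at infinity.

The idea of using a group action to cut the Hodge structure into pieces that do not see a deformation is that of \cite{BC}. The shape of the branch locus is modeled on the surfaces of Burniat \cite{Bur}, which are bidouble covers branched along members of three pencils. See \cite{CatMod} for the general theory of bidouble covers.

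\begin{rmk}
Infinitesimal Torelli holds for sufficiently ample hypersurfaces (Green \cite{Gre}) and for general abelian covers with sufficiently ample building data (Pardini \cite{Par}). Reider \cite{Rei} states it for a class of regular surfaces whose canonical bundle is very ample and quadratically normal. The canonical bundles of our surfaces are not very ample (Remark \ref{remark: not very ample}), and we do not settle the problem for simply connected surfaces with very ample canonical bundle.
\end{rmk}

\noindent\textbf{Structure of the paper}: In \S\ref{section: construction} we construct $S_\lambda$ as a cover of a toric surface and give local coordinates on it. Simple connectedness is proved in \S\ref{section: fundamental group}. In \S\ref{section: canonical} we write down all canonical forms and analyze the canonical map. In \S\ref{section: hodge} we show that the Hodge structure does not depend on $\lambda$. Finally, in \S\ref{section: main} we check that the Kodaira--Spencer class is nonzero and deduce Theorem \ref{theorem: main}.

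\medskip
\noindent\textbf{Notation and Conventions:}\\
1. All varieties are over $\CC$. The integers $k\ge2$ and $n=2k$ are fixed.\\
2. $T$: the torus with coordinates $x,y$. We always put $w=x^5/y$.\\
3. $\Omega=(dx\wedge dy)/(xy)$.\\
4. $\Lambda=\{\lambda\in\CC^\times \mid \lambda^n\ne1\}$.\\
5. $E_r$: the toric divisor of a primitive vector $r\in\ZZ^2$. The order of vanishing along it is $\ord_r$, so that $r=(\ord_r x,\ord_r y)$. See \cite{Ful} for toric surfaces.\\
6. When $i,j,l$ occur together, $\{i,j,l\}=\{1,2,3\}$.

\section{Toric Surfaces and Bidouble Covers}
\label{section: construction}
In this section we compactify $T$, define the surfaces $S_\lambda$, and show that they form a smooth family.

\subsection{The Toric Surface}
Put $r_m=(1,m)$ for $0\le m\le5$, and $r_\infty=(0,1)$. In the cyclic sequence
\[
r_0,\ r_1,\dots,\ r_5,\ r_\infty,\ -r_0,\ -r_1,\dots,\ -r_5,\ -r_\infty
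\]
any two neighbors form a basis of $\ZZ^2$. These fourteen vectors define a smooth projective toric surface $\widetilde Y$, on which
\begin{equation}\label{equation: negative}
E_{\pm r_0}^2=E_{\pm r_5}^2=-1,\qquad E_{\pm r_m}^2=-2\quad(1\le m\le4),\qquad E_{\pm r_\infty}^2=-5.
\end{equation}
Let $Y$ be the toric surface with four nodes obtained by contracting $E_{\pm r_1}$ and $E_{\pm r_4}$. We call $Y-T$ the boundary. The orders of the binomials \eqref{equation: f} are as follows, where $0\le m\le 5$:
\begin{equation}\label{equation: orders}
\begin{array}{c|cccc}
r& r_m & r_\infty & -r_m & -r_\infty\\ \hline
\ord_r f_1&0&0&-1-mn&-n\\
\ord_r f_2&0&-n&-1-(5-m)n&0\\
\ord_r f_3&\min(m,5-m)&-1&-\max(m,5-m)&-1
\end{array}
\end{equation}

Let $D_i$ be the closure, in $Y$ or in $\widetilde Y$, of the curve $\{f_i=0\}\subset T$. In $T$ these curves are level sets of the characters with exponents
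\begin{equation}\label{equation: exponents}
(1,n),\qquad(5n+1,-n),\qquad(5,-2).
\end{equation}
The three vectors are primitive and pairwise independent. So each $D_i\cap T$ is isomorphic to $\CC^\times$, and any two of the curves meet transversally in $T$. At a common point of all three in $T$ we would have $y^n=w^n$ and $y=\lambda w$. Hence there is no such point for $\lambda\in\Lambda$.

\subsection{The Cover}
For $\lambda\in\Lambda$ we adjoin to $\CC(x,y)$ elements $u_1,u_2,u_3$ with
\[
u_1^2=f_2f_3,\qquad u_2^2=f_1f_3,\qquad u_3=u_1u_2/f_3.
\]
Then $u_3^2=f_1f_2$. The extension is Galois with group $G=\{1,g_1,g_2,g_3\}\cong(\ZZ/2)^2$, where $g_i$ fixes $u_i$ and changes the signs of $u_j$ and $u_l$. Let
\[
\pi\colon S_\lambda\longrightarrow Y
\]
be the normalization of $Y$ in this extension. Treating $\lambda$ as a variable, we define $\calS\to Y\times\Lambda$ in the same way.

Two symmetries shorten the local calculations. The involutions
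\[
\sigma(x,y,w)=(x,w,y),\qquad \iota(x,y,w)=(x^{-1},y^{-1},w^{-1})
\]
extend to $Y$. The first exchanges $r_m$ with $r_{5-m}$ and $r_\infty$ with $-r_\infty$, and the second sends $r$ to $-r$. Modulo squares in $\CC(x,y)$, the triple \eqref{equation: f} for $\lambda^{-1}$ pulls back to $(f_2,f_1,f_3)$ under $\sigma$ and to $(xf_1,xf_2,xf_3)$ under $\iota$. So both involutions lift to isomorphisms $S_\lambda\cong S_{\lambda^{-1}}$. Up to these symmetries, each of the ten affine charts of $Y$ is given by one of the cones
\[
\mathrm{I}=\langle-r_\infty,r_0\rangle,\qquad \mathrm{II}=\langle r_0,r_2\rangle,\qquad \mathrm{III}=\langle r_2,r_3\rangle.
\]
There are four charts of type I, four of type II and two of type III.

In each chart we work over an analytic neighborhood of the boundary. We call a holomorphic function there a \emph{normalized unit} if it equals $1$ on the boundary. After shrinking the neighborhood, a normalized unit has a square root which is again a normalized unit. Below, $\epsilon_1,\epsilon_2,\epsilon_3$ denote such square roots.

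\medskip
\noindent\textbf{Chart I.} The coordinates are $x$ and $v=y^{-1}$. We have $w=x^5v$ and
\[
f_1=v^{-n}(v^n-x),\qquad f_2=1-x^{5n+1}v^n=\epsilon_2^2,\qquad f_3=v^{-1}(1-\lambda x^5v^2)=v^{-1}\epsilon_3^2.
\]
The cover is obtained by adjoining $s=\sqrt{v^n-x}$ and $t=\sqrt v$. Thus $(s,t)$ are coordinates on $S_\lambda$, with
\begin{equation}\label{equation: chart I}
x=t^{2n}-s^2,\quad v=t^2,\qquad u_1=\frac{\epsilon_2\epsilon_3}{t},\quad u_2=\frac{\epsilon_3s}{v^kt},\quad u_3=\frac{\epsilon_2s}{v^k}.
\end{equation}

\noindent\textbf{Chart II.} This chart is $\CC^2_{p,q}/\{\pm1\}$, with $x=pq$, $y=q^2$ and $w=p^5q^3$. Here
\[
f_1=\epsilon_1^2,\qquad f_2=\epsilon_2^2,\qquad f_3=y(1-\lambda p^5q)=y\epsilon_3^2.
\]
So the cover consists of two copies of the quotient map $\CC^2\to\CC^2/\{\pm1\}$. On each copy $(p,q)$ are coordinates, and
\begin{equation}\label{equation: chart II}
u_2=\epsilon_1\epsilon_3q,\qquad u_3=\pm\epsilon_1\epsilon_2.
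\end{equation}

\noindent\textbf{Chart III.} The coordinates are $(a,b)$, with $x=ab$, $y=a^2b^3$ and $w=a^3b^2$. Here
\[
f_1=\epsilon_1^2,\qquad f_2=\epsilon_2^2,\qquad f_3=x^2(b-\lambda a).
\]
So the cover consists of two copies of the surface $c^2=b-\lambda a$. On each copy $(a,c)$ are coordinates, and
\begin{equation}\label{equation: chart III}
u_2=\epsilon_1xc,\qquad u_3=\pm\epsilon_1\epsilon_2.
\end{equation}

\begin{prop}\label{proposition: smooth}
The morphism $\calS\to\Lambda$ is smooth and projective, with fibers $S_\lambda$.
\end{prop}
\begin{proof}
Over $T-D_i$ the cover is obtained by adjoining $u_i/u_j$ and $u_i/u_l$, whose squares are $f_j/f_i$ and $f_l/f_i$. The result is smooth, because $D_j$ and $D_l$ are smooth and transversal in $T$. The three sets $T-D_i$ cover $T$. Near the boundary we have found coordinates above. All these descriptions remain valid with $\lambda$ as an additional coordinate. Projectivity follows since $\calS$ is finite over $Y\times\Lambda$.
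\end{proof}

On $\widetilde Y$ we put
\[
D=D_1+D_2+D_3,\qquad E=\sum_{r\in\{\pm r_1,\pm r_4,\pm r_\infty\}}E_r.
\]
The cover is \'etale over $\widetilde Y-(D\cup E)$, which we also regard as an open subset of $Y$.

\begin{lem}\label{lemma: branch}
The divisor $D+E$ has simple normal crossings, and $D$ is disjoint from $E_{\pm r_1}$ and $E_{\pm r_4}$. The curves $D_i$ are smooth and rational, with $D_1^2=D_2^2=2n$ and $D_3^2=2$.
\end{lem}
\begin{proof}
Only the boundary remains to be examined. In Chart I the only $D_i$ meeting it is $D_1=\{x=v^n\}$. This curve is transversal to $\{v=0\}=E_{-r_\infty}$. It has contact of order $n$ with $\{x=0\}=E_{r_0}$, which is not a component of $E$. In Chart II no $D_i$ meets the boundary. In Chart III only $D_3=\{b=\lambda a\}$ does, and this chart does not meet $E$.

By symmetry, the boundary has intersection number $2(n+1)$ with each of $D_1,D_2$, and $4$ with $D_3$. The boundary of $\widetilde Y$ is anticanonical, so adjunction gives the self-intersections.
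\end{proof}

\section{The Fundamental Group of $S_\lambda$}
\label{section: fundamental group}
In this section we show that $S_\lambda$ is simply connected. We use the following result.

\begin{thm}[Nori {\cite[Proposition 3.27]{Nor}}]\label{theorem: Nori}
Let $D$ and $E$ be curves on a smooth projective surface $X$ which meet transversally. Assume that $D$ is nodal, and that $C^2>2r(C)$ for each irreducible component $C$ of $D$, where $r(C)$ is the number of singular points of $C$. Then the kernel of $\pi_1(X-(D\cup E))\to\pi_1(X-E)$ is abelian.
\end{thm}

Let $U=\widetilde Y-(D\cup E)$ and $\Gamma=\pi_1(U)$.

\begin{lem}\label{lemma: abelian}
The group $\Gamma$ is abelian, and $2\Gamma$ has index at most $4$ in $\Gamma$.
\end{lem}
\begin{proof}
The group $\pi_1(T)=\ZZ^2$ surjects onto $\pi_1(\widetilde Y-E)$. The kernel contains the meridians of $E_{r_2}$ and $E_{r_3}$, whose classes $r_2,r_3$ form a basis of $\ZZ^2$. Hence $\widetilde Y-E$ is simply connected. By Lemma \ref{lemma: branch} and Theorem \ref{theorem: Nori}, the group $\Gamma$ is abelian.

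Elements of $\Hom(\Gamma,\ZZ/2)$ correspond to square classes of functions $h\in\CC(x,y)^\times$ having even order along every curve that meets $U$. Since $\CC[T]$ is factorial, such a class is represented by
\[
h=x^\alpha y^\beta f_1^{e_1}f_2^{e_2}f_3^{e_3},\qquad \alpha,\beta,e_1,e_2,e_3\in\{0,1\}.
\]
By \eqref{equation: orders}, its orders along $E_{r_0}$, $E_{r_3}$ and $E_{-r_0}$ are
\[
\alpha,\qquad\alpha+3\beta+2e_3,\qquad-\alpha-e_1-e_2-5e_3.
\]
They are all even only if $\alpha=\beta=0$ and $e_1+e_2+e_3$ is even. This leaves four classes.
\end{proof}

\begin{prop}\label{proposition: simply connected}
The surface $S_\lambda$ is simply connected.
\end{prop}
\begin{proof}
The open set $U'=\pi^{-1}(U)$ is a connected \'etale $G$-cover of $U$. So $\pi_1(U')$ has index $4$ in $\Gamma$ and contains $2\Gamma$. By Lemma \ref{lemma: abelian} it equals $2\Gamma$.

Since $\widetilde Y$ is simply connected, $\Gamma$ is generated by meridians of the components of $D+E$. As $\Gamma$ is abelian, the doubles of these meridians generate $\pi_1(U')$. For $D_i$ and $E_{\pm r_\infty}$, the double lifts to a meridian of a ramification curve in $S_\lambda$. For $E_{\pm r_1}$ and $E_{\pm r_4}$, it lifts to a loop in a small ball around a point over a node of $Y$, by Chart II. All these loops are contractible in $S_\lambda$. Hence the surjection $\pi_1(U')\to\pi_1(S_\lambda)$ is trivial.
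\end{proof}

\section{An Explicit Study of the Canonical Map}
\label{section: canonical}
In this section we find a basis of $H^0(S_\lambda,K_{S_\lambda})$ and use it to prove that $K_{S_\lambda}$ is quasi very ample. We write $S=S_\lambda$.

\subsection{Canonical Forms}
For integers $\alpha,\beta$ define rational $2$-forms on $S$ by
\[
\omega_1(\alpha,\beta)=\frac{x^\alpha w^\beta}{u_1}\,\Omega,\qquad
\omega_2(\alpha,\beta)=\frac{x^\alpha y^\beta}{u_2}\,\Omega,\qquad
\omega_3(\alpha,\beta)=\frac{x^\alpha y^\beta}{u_3}\,\Omega.
\]
The next proposition is an instance of the description of canonical forms by Newton polyhedra \cite{Kho}. We prove it directly.

\begin{prop}\label{proposition: basis}
We have $H^0(S,K_S)=H_1\oplus H_2\oplus H_3$, where $H_i$ is the space of $g_i$-invariant forms. A basis of $H_i$ consists of the $\omega_i(\alpha,\beta)$ with
\begin{align*}
&(\alpha,\beta)\in\{(1,1),\dots,(1,k)\}\cup\{(2,0),\dots,(2,k-1)\}&&\text{for } i=1,2,\\
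&1\le\alpha\le5k,\qquad1\le\alpha+5\beta\le5k&&\text{for } i=3.
\end{align*}
Moreover,
\begin{equation}\label{equation: invariants}
p_g(S)=5k^2+4k,\qquad K_S^2=40k^2+24k-8.
\end{equation}
\end{prop}
\begin{proof}
A rational $2$-form on a smooth projective surface is regular if and only if it is square integrable. So a regular $2$-form which is invariant under a finite group descends to a regular form on any smooth model of the quotient. As $Y$ is rational, $S$ has no nonzero $G$-invariant regular $2$-form. This gives the decomposition.

An element of $H_i$ has the form $h\Omega/u_i$ with $h\in\CC(x,y)$. Over $T$, the form $\Omega/u_i$ has a simple zero along the ramification curve over $D_i$, and no other zero or pole. A pole of $h$ along $D_i$ would pull back to a pole of order at least two. So $h\Omega/u_i$ is regular over $T$ exactly when $h$ is a Laurent polynomial.

Along a curve over $E_r$ with ramification index $e$, the form $\Omega$ has a simple pole. The order of $h\Omega/u_i$ there is the integer $e\big(\ord_rh-\frac12\ord_r(f_jf_l)\big)-1$. Therefore the form is regular on $S$ if and only if, in addition,
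\[
\ord_rh>\tfrac12\ord_r(f_jf_l)\qquad\text{for } r=\pm r_0,\pm r_2,\pm r_3,\pm r_5,\pm r_\infty.
\]
These inequalities hold for $h$ if and only if they hold for each of its monomials.

Take $h=x^\alpha y^\beta$ and use \eqref{equation: orders}. For $i=3$ the conditions are $|\beta|<k$ and $1\le\alpha+m\beta\le5k$ for $m=0,2,3,5$. Those for $m=0,5$ imply the rest. For $i=2$ the conditions are
\begin{gather*}
1\le\alpha\le2,\qquad0\le\beta\le k,\\
2\le\alpha+2\beta\le2k+1,\qquad2\le\alpha+3\beta\le3k+1,\qquad1\le\alpha+5\beta\le5k+2.
\end{gather*}
Among the solutions of the first line, the second line excludes exactly $(1,0)$ and $(2,k)$. The case $i=1$ follows by applying $\sigma$. Thus $\dim H_1=\dim H_2=2k$ and $\dim H_3=5k^2$.

Finally, $2K_S=\pi^*(2K_Y+B)$ with $B=D+E_{r_\infty}+E_{-r_\infty}$. We have $K_Y^2=K_{\widetilde Y}^2=12-14=-2$. The five components of $B$ are smooth rational curves avoiding the nodes of $Y$, and their self-intersections add up to $4n-8$. So $K_Y\cdot B=-4n-2$. Taking determinants in \eqref{equation: exponents}, we see that $B$ has $(5n^2+2n)+2(5n+2)$ double points in $T$. It has four more on the boundary. Hence $B^2=10n^2+28n+8$ and $K_S^2=(2K_Y+B)^2=10n^2+12n-8$.
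\end{proof}

\subsection{Quasi Very Ampleness}
Let $\Sigma\subset S$ be the set of points over the origins of the charts of types I and III. It has $4\cdot1+2\cdot2=8$ elements.

\begin{prop}\label{proposition: canonical map}
The system $|K_S|$ has no base points. The canonical morphism $\varphi$ embeds $\pi^{-1}(T)$, and its differential is injective at every point of $S-\Sigma$. In particular, $K_S$ is ample and quasi very ample.
\end{prop}
\begin{proof}
\textbf{Step 1:} Points over $T$.

Since $k\ge2$, the forms $\omega_i(1,1)$, $\omega_i(2,0)$ and $\omega_i(2,1)$ are regular for each $i$. Let $V_i\subset S$ be the open set on which none of these three vanishes. Their ratios include $x$ and one of $y,w$. So $x$ and $y$ are invertible on $V_i$, and it follows that $V_i=\pi^{-1}(T-D_i)$. We also have
\[
\omega_j(2,0)/\omega_i(2,0)=u_i/u_j.
\]
By the proof of Proposition \ref{proposition: smooth}, the functions $x,y,u_i/u_j,u_i/u_l$ embed $V_i$ as a locally closed subvariety of $\CC^4$. Hence $\varphi$ is defined on $V_i$ and embeds it. Each $V_i$ is the full preimage of an open subset of the projective space. So $\varphi$ embeds $V_1\cup V_2\cup V_3=\pi^{-1}(T)$.

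By symmetry it remains to treat the points over the boundary in the three charts. We write $\doteq$ for equality up to a nonzero constant and a product of powers of $\epsilon_1,\epsilon_2,\epsilon_3$. In Charts I and III, each $\epsilon_i-1$ is divisible by the square of the equation of the boundary. So in those charts the $\epsilon_i$ affect neither values nor differentials at the points in question.

\medskip
\noindent\textbf{Step 2:} Chart I.

Put $\theta=ds\wedge dt$. By \eqref{equation: chart I} we have $\Omega\doteq s\theta/(xt)$, and
\[
\omega_2(1,k)\doteq\theta,\qquad\omega_3(1,k-1)\doteq t\,\theta,\qquad\omega_1(2,0)\doteq xs\,\theta.
\]
The first form does not vanish. For the two ratios we find
\[
d(xs)\wedge dt=(x-2s^2)\,\theta.
\]
Over the boundary, either $x=0$, or else $t=0$ and $x=-s^2$. So the coefficient is $-2s^2$ or $-3s^2$. It vanishes only at $s=t=0$, which belongs to $\Sigma$.

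\medskip
\noindent\textbf{Step 3:} Chart II.

Put $\theta=dp\wedge dq$. Then $\Omega\doteq\theta/x$, and \eqref{equation: chart II} gives
\[
\omega_3(1,0)\doteq\theta,\qquad\omega_2(2,0)\doteq p\,\theta,\qquad\omega_2(1,1)\doteq q\,\theta.
\]
The first form does not vanish. Up to constants the two ratios are $\epsilon p$ and $\epsilon q$, where $\epsilon=\epsilon_2/\epsilon_3$. Since $pq$ divides $\epsilon-1$, we have $d(\epsilon p)\wedge d(\epsilon q)=\theta$ at every point with $pq=0$.

\medskip
\noindent\textbf{Step 4:} Chart III.

Put $\theta=da\wedge dc$. Then $\Omega\doteq c\theta/x$, and \eqref{equation: chart III} gives
\[
\omega_2(2,0)\doteq\theta,\qquad\omega_3(1,0)\doteq c\,\theta,\qquad\omega_3(2,0)\doteq xc\,\theta.
\]
The first form does not vanish. From $x=a(c^2+\lambda a)$ we get
\[
d(xc)\wedge dc=c(b+\lambda a)\,\theta.
\]
If exactly one of $a,b$ is zero, then both $c^2=b-\lambda a$ and $b+\lambda a$ are nonzero. The points with $a=b=0$ belong to $\Sigma$.

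\medskip
We have shown that $\varphi$ is a morphism and is an immersion outside a finite set. So it contracts no curve, and $K_S$ is ample.
\end{proof}

\begin{rmk}\label{remark: not very ample}
The morphism $\varphi$ is not injective. Every basis element of $H_2$ satisfies $\alpha+5\beta\ge2$, so it vanishes along $\pi^{-1}(E_{r_5})$. Since $g_2$ acts on $H_1\oplus H_3$ by $-1$, we have $\varphi\circ g_2=\varphi$ on this curve. But $\pi$ is \'etale over the general point of $E_{r_5}$.
\end{rmk}

\section{Hodge Structures of $S_\lambda$}
\label{section: hodge}
In this section we show that each of the three families $S_\lambda/g_i$ becomes birationally trivial after a base change. We then deduce that the periods of $S_\lambda$ are constant.

\subsection{Three Fixed Surfaces}
Let $Z_1,Z_2,Z_3$ be smooth projective models of the following double covers of $T$:
\begin{align*}
Z_1\colon\quad&u^2=(1-xw^n)(y-w),\\
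Z_2\colon\quad&u^2=(1-xy^n)(y-w),\\
Z_3\colon\quad&u^2=(1-xy^n)(1-xw^n).
\end{align*}
Let $\Lambda'\to\Lambda$ be the finite \'etale cover given by $\lambda=\tau^{10n+4}$, and let $\calS'=\calS\times_\Lambda\Lambda'$.

\begin{prop}\label{proposition: trivialization}
For each $i$ there is a rational map $\psi_i\colon\calS'\dashrightarrow Z_i$ whose restriction to any fiber $S_\lambda$ induces a birational map $S_\lambda/g_i\dashrightarrow Z_i$.
\end{prop}
\begin{proof}
In the coordinates $(x,y,w,u)$ on the target, set
\begin{align*}
\psi_1&=(\tau^{-2n}x,\ \tau^{-10n-2}y,\ \tau^{2}w,\ \tau^{-5n-1}u_1),\\
\psi_2&=(\tau^{2n}x,\ \tau^{-2}y,\ \tau^{10n+2}w,\ \tau^{-1}u_2),\\
\psi_3&=(x,\ y,\ w,\ u_3).
\end{align*}
Each map respects the relation $yw=x^5$. The first preserves $xw^n$ and pulls $y-w$ back to $\tau^{-10n-2}f_3$. The second preserves $xy^n$ and pulls $y-w$ back to $\tau^{-2}f_3$. So $\psi_i$ takes values in $Z_i$. For fixed $\tau$, it identifies the function field of $Z_i$ with $\CC(x,y)(u_i)$, which is the fixed field of $g_i$.
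\end{proof}

\subsection{Constancy of the Periods}

\begin{prop}\label{proposition: constant}
The subspace $H^{2,0}(S_\lambda)\subset H^2(S_\lambda,\CC)$ is preserved by parallel transport over $\Lambda$. Hence parallel transport along any path in $\Lambda$ is an isometry of integral Hodge structures.
\end{prop}
\begin{proof}
The first assertion is local on $\Lambda$, so we may work over $\Lambda'$. Let $\eta$ be a holomorphic $2$-form on $Z_i$. It is closed. Since $\calS'$ is smooth and $Z_i$ is projective, $\psi_i$ is defined outside a subset of codimension at least two. So $\psi_i^*\eta$ extends to a closed holomorphic $2$-form on $\calS'$. The cohomology classes of its restrictions to the fibers form a flat section.

By Proposition \ref{proposition: trivialization} and the first paragraph of the proof of Proposition \ref{proposition: basis}, these restrictions fill out $H_i$ on every fiber as $\eta$ varies. Since $H^{2,0}(S_\lambda)=H_1\oplus H_2\oplus H_3$, the bundle $H^{2,0}$ is spanned by flat sections. Its conjugate $H^{0,2}$ is then flat too, and so is $H^{1,1}=(H^{2,0}\oplus H^{0,2})^\perp$.
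\end{proof}

\begin{rmk}
This Hodge structure comes from products of cyclic covers of the line. Each $Z_i$ has an equation $u^2=z_0(1-z_1)(1-z_2)$, where the $z_\nu$ are monomials and $z_1,z_2$ generate a subgroup of finite index $d$ in the character group of $T$. Let $\xi_1,\xi_2$ be coordinates on an isogenous torus with $z_1=\xi_1^{2d}$ and $z_2=\xi_2^{2d}$. Every character of $T$ becomes a square there. So $Z_i$ is dominated by $C\times C$, where $C$ is the curve $\upsilon^2=1-\xi^{2d}$. As $C$ is a quotient of a Fermat curve, $H^2(S_\lambda,\QQ)$ is of CM type.
\end{rmk}

\section{Main Theorem}
\label{section: main}
In this section we first show that the family $\calS\to\Lambda$ is nontrivial to first order at every point. Then we collect our results.

\subsection{The Kodaira--Spencer Class}

\begin{prop}\label{proposition: KS}
For every $\lambda\in\Lambda$, the Kodaira--Spencer class $\kappa_\lambda\in H^1(S_\lambda,T_{S_\lambda})$ of $\partial/\partial\lambda$ is nonzero.
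\end{prop}
\begin{proof}
Suppose that $\kappa_\lambda=0$. Then $\partial/\partial\lambda$ lifts to a section $\delta$ of $T_{\calS}|_{S_\lambda}$. After averaging, we may assume that $\delta$ is $G$-invariant. We view it as a derivation $\calO_{\calS}\to\calO_{S_\lambda}$. On $G$-invariant functions it induces a derivation $\calO_{Y\times\Lambda}\to\calO_Y$ of the form $\partial/\partial\lambda+\delta_0$, where $\delta_0$ is a global vector field on $Y$. Over a general point of $D_i$, the function $f_i$ is a unit times a square on $\calS$. Therefore
\begin{equation}\label{equation: tangent}
\frac{\partial f_i}{\partial\lambda}+\delta_0(f_i)=0\quad\text{on } D_i\cap T,\qquad i=1,2,3.
\end{equation}

Near a node of $Y$, the field $\delta_0$ comes from a $\{\pm1\}$-invariant vector field on $\CC^2$. Such a field vanishes at the origin, so it lifts to the blowup. Hence $\delta_0$ lifts to $\widetilde Y$. By \eqref{equation: negative}, every boundary curve of $\widetilde Y$ has negative normal bundle, so $\delta_0$ is tangent to all of them. The logarithmic tangent bundle of $\widetilde Y$ is trivial, with basis $x\partial_x,y\partial_y$. Thus $\delta_0=c_1x\partial_x+c_2y\partial_y$ with $c_1,c_2\in\CC$.

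For $i=1,2$, Equation \eqref{equation: tangent} gives $c_1+nc_2=0$ and $(5n+1)c_1-nc_2=0$. So $\delta_0=0$. For $i=3$ it now says that $w$ vanishes on $D_3\cap T$, a contradiction.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{theorem: main}
For every $k\ge2$, the family $\calS\to\Lambda$ is a smooth projective family of surfaces with the following properties.
\begin{enumerate}
\item Each $S_\lambda$ is simply connected, with $p_g=5k^2+4k$ and $K^2=40k^2+24k-8$.
\item The canonical bundle of $S_\lambda$ is ample and globally generated. The canonical morphism is birational onto its image and is an immersion outside eight points.
\item The polarized integral Hodge structure on $H^2(S_\lambda,\ZZ)$ is locally constant in $\lambda$.
\item The map \eqref{equation: differential} is not injective for any $S_\lambda$, and each isomorphism class of surfaces occurs for only finitely many $\lambda$.
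\end{enumerate}
In particular, the infinitesimal, local and global Torelli theorems all fail for simply connected surfaces with quasi very ample canonical bundle and arbitrarily large geometric genus.
\end{thm}
\begin{proof}
The family is smooth and projective by Proposition \ref{proposition: smooth}. Part (1) follows from Propositions \ref{proposition: simply connected} and \ref{proposition: basis}, and part (2) is Proposition \ref{proposition: canonical map}. Part (3) follows from Proposition \ref{proposition: constant}, since the polarization $c_1(K_{S_\lambda})$ is a flat class.

By Griffiths \cite{Gri}, the image of $\kappa_\lambda$ under \eqref{equation: differential} is the derivative of the period map, which is zero by (3). On the other hand, $\kappa_\lambda\ne0$ by Proposition \ref{proposition: KS}. So \eqref{equation: differential} is not injective.

Since $\kappa_\lambda\neq 0$, a small disc around $\lambda$ embeds in the Kuranishi space of $S_\lambda$, and the local period map is constant on this disc. Near $[S_\lambda]$, the moduli space of canonically polarized surfaces is the quotient of the Kuranishi space by a finite group. So the morphism from the irreducible curve $\Lambda$ to this moduli space is not constant, and hence has finite fibers.
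\end{proof}

\end{document}
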